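\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\trasdim}{trasdim}

\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mcy}{\mathcal{Y}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\bbz}{\mathbb{Z}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{recallthm}{Theorem}
\newtheorem{recallcor}[recallthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

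\begin{document}

\title[Asymptotic dimension and decomposition complexity]{Finite asymptotic dimension does not imply finite decomposition complexity for coarse spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A metric space of finite asymptotic dimension has finite decomposition complexity. Bell, Moran, and Nag\'orko extended decomposition complexity to coarse spaces, where this implication, and with it the equivalence of the weak and strong forms of the property, was left unresolved. We show that both fail. For every $n\geq 2$ we construct a coarse structure of bounded geometry on $\bbz^n$ which has asymptotic dimension $n$ and in which every subspace has asymptotic dimension $0$ or $n$. It has weak finite decomposition complexity but not finite decomposition complexity. For metric spaces, in contrast, we show that the implication extends to transfinite asymptotic dimension $\omega$.
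\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition complexity (FDC) was introduced by Guentner, Tessera, and Yu \cite{GTY1} in their work on topological rigidity. It implies the bounded Borel conjecture for metric spaces of bounded geometry, and it holds for all countable linear groups and all elementary amenable groups \cite{GTY1, GTY2}. The property is defined by a game. In each round a challenger names a scale, and a defender must cover every current piece by two families of smaller pieces, each family being disjoint at that scale. The defender wins if the pieces eventually become uniformly bounded. If the defender may use any finite number of families, announced before the scale is named, one obtains \emph{weak} FDC. Whether weak FDC implies FDC was asked in \cite[Question 2.2.6]{GTY2}; see also \cite{NR}.

The basic evidence for a positive answer is that metric spaces of finite asymptotic dimension, which have weak FDC by definition, also have FDC \cite[Theorem 4.1]{GTY2}. This is not a formal matter. If $\asdim X=n$, then $X$ is covered by $n+1$ uniformly bounded disjoint families at any one scale, but after the defender has split off one of them the challenger moves to a larger scale, where the other $n$ are of no use. The known proof relies on Dranishnikov's theorem that $X$ embeds coarsely into a finite product of trees \cite{Dranishnikov}.

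Asymptotic dimension is defined for all coarse spaces in the sense of Roe \cite{Roe}, and Bell, Moran, and Nag\'orko \cite{BMN} extended both forms of decomposition complexity to this setting. They pointed out that the proof just mentioned is particular to metric spaces. They introduced the weak coarse property in order to have one which follows from finite asymptotic dimension, and they left open whether it differs from the strong one. Our main result shows that it does, already for coarse structures of bounded geometry on a countable set.

\begin{introthm}\label{mainthm}
For every $n\geq 2$ there is a coarse structure $\mce_n$ of bounded geometry on $\bbz^n$, containing the metric coarse structure, such that
\begin{enumerate}
\item $\asdim(\bbz^n,\mce_n)=n$,
\item every subspace of $(\bbz^n,\mce_n)$ has asymptotic dimension $0$ or $n$,
\item the defender cannot win the decomposition game on $(\bbz^n,\mce_n)$ with $n$ families in each round.
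\end{enumerate}
In particular, $(\bbz^n,\mce_n)$ has weak FDC but does not have FDC.
\end{introthm}

The construction is explicit and uses no additional set-theoretic axioms. The case $n=2$ is optimal, since a coarse space of asymptotic dimension at most $1$ has FDC. As $n+1$ families win the game on $(\bbz^n,\mce_n)$ in a single round, \Cref{mainthm} also shows that the games with $2,3,4,\dots$ families define pairwise distinct classes of coarse spaces. Moreover, the embedding theorem fails for coarse spaces even if trees are replaced by arbitrary spaces of smaller dimension.

\begin{introcor}\label{maincor}
The space $(\bbz^n,\mce_n)$ does not embed coarsely into any finite product of coarse spaces of asymptotic dimension less than $n$.
\end{introcor}

Part (2) of \Cref{mainthm} is a large-scale counterpart of Fedorchuk's compact spaces without intermediate dimensions \cite{Fedorchuk}, and the guiding idea is borrowed from his examples. He arranges that every non-trivial continuum contains a copy of a high-dimensional space. We arrange that arbitrarily long paths contain arbitrarily large $n$-dimensional grids, by adding entourages which fold the paths along a space-filling walk. The difficulty is that two foldings of overlapping sets can combine to raise the dimension. We prevent this by ordering the foldings linearly, in such a way that the first of any finitely many is compatible with all the others.

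The spaces of \Cref{mainthm} are necessarily non-metrizable, and we do not settle the question of Guentner, Tessera, and Yu for metric spaces. The metric spaces known to lack FDC, such as the first Grigorchuk group \cite{Grigorchuk}, have infinite asymptotic dimension. Our last result shows that in the metric setting the positive theorem reaches beyond finite dimension. It concerns Radul's transfinite asymptotic dimension \cite{Radul}, whose relationship with FDC has been studied by Wu and Zhu \cite{WZ}.

\begin{introthm}\label{metricthm}
Every metric space $X$ with $\trasdim X\leq\omega$ has FDC.
\end{introthm}

Transfinite asymptotic dimension measures asymptotic property C. Hence \Cref{metricthm} settles the first infinite case of the comparison between that property and FDC begun by Dranishnikov and Zarichnyi \cite{DZ}.

\subsection*{Outline}

\Cref{notation} contains the definitions and the two classical facts about $\bbz^n$ that we need. In \Cref{construction} we construct $\mce_n$, and in \Cref{upper} we bound its asymptotic dimension from above. In \Cref{grids} we show that large connected sets contain large grids. \Cref{mainthm} and \Cref{maincor} are deduced in \Cref{failure}. \Cref{metric}, which is independent of the construction, contains the proof of \Cref{metricthm}.

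\section{Notation and preliminaries}\label{notation}

We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|$ denotes the supremum norm on $\bbz^n$. The $t$-th coordinate of $z\in\bbz^n$ is written $z_t$. A \emph{cube} is a translate of some $[m]^n$.

\subsection{Coarse spaces}

A \emph{coarse structure} on a set $X$ is a collection $\mce$ of relations $E\subseteq X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses, and composition. A subspace $Y\subseteq X$ carries the entourages contained in $Y\times Y$. The metric coarse structure of a metric space consists of the relations on which the metric is bounded.

For $S\subseteq X$ we put $E[S]=\{x:(x,s)\in E\text{ for some }s\in S\}$. The relation $E$ has \emph{degree at most $D$} if $E[\{x\}]$ and $E^{-1}[\{x\}]$ have at most $D$ elements for every $x$. A coarse structure has \emph{bounded geometry} if each of its entourages has finite degree in this sense.

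We regard a symmetric relation $E$ as a graph on $X$. A set $P$ is \emph{$E$-connected} if the subgraph induced on $P$ is connected, and \emph{$E$-components} are defined accordingly. In a metric space, \emph{$R$-components} are the components for the relation $d(x,y)\leq R$. The \emph{monochromatic components} of a coloring are the components of its color classes.

A family $\mcv$ of subsets of $X$ is \emph{$E$-disjoint} if $E\cap(V\times V')=\emptyset$ for all distinct $V,V'\in\mcv$. It is \emph{uniformly bounded} if $\bigcup_{V\in\mcv}V\times V$ is an entourage. We have $\asdim X\leq n$ if for every entourage $E$, the set $X$ is covered by $n+1$ uniformly bounded $E$-disjoint families.

We will repeatedly use two observations. If $E$ is a symmetric entourage containing the diagonal, then $E$-connected sets with at most $N$ elements form a uniformly bounded family, because their squares lie in the $N$-fold composite of $E$. Conversely, under bounded geometry, the members of a uniformly bounded family have bounded cardinality.

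\subsection{Decomposition games}

Let $\mcy$ and $\mcz$ be families of subsets of a coarse space $X$. An \emph{$(E,k)$-decomposition of $\mcy$ over $\mcz$} expresses each $Y\in\mcy$ as the union of the members of $k$ families, each of which is $E$-disjoint and contained in $\mcz$.

\begin{definition}[\cite{GTY1, BMN}]
The \emph{decomposition game with $k$ families} starts from $\mcy_0=\{X\}$. In round $i$ the challenger names an entourage $E_i$, and the defender gives an $(E_i,k)$-decomposition of $\mcy_{i-1}$ over a new family $\mcy_i$. The defender wins if some $\mcy_i$ is uniformly bounded. The space $X$ has \emph{FDC} if the defender has a winning strategy for $k=2$. It has \emph{weak FDC} if he has one when he may choose $k$ anew at the start of each round.
\end{definition}

In \cite{BMN} these properties are called finite coarse decomposition complexity and finite weak coarse decomposition complexity. If $\asdim X\leq n$, the defender wins in one round with $n+1$ families, so $X$ has weak FDC.

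\subsection{Colorings of $\bbz^n$}

The first fact is the standard bound $\asdim\bbz^n\leq n$.

\begin{lemma}\label{bricks}
For every $R>0$ there is a coloring of $\bbz^n$ with $n+1$ colors whose monochromatic $R$-components have bounded cardinality.
\end{lemma}

The second is a consequence of the $n$-dimensional Hex theorem, which provides a monochromatic connected set meeting two opposite faces of the cube.

\begin{lemma}[Gale \cite{Gale}]\label{hex}
Every coloring of $[m]^n$ with $n$ colors has a monochromatic $1$-component with at least $m$ elements.
\end{lemma}

\section{The coarse structure}\label{construction}

From now until the end of \Cref{failure} we fix $n\geq 2$ and write $X=\bbz^n$. We begin with a walk which fills cubes at a uniform rate.

\begin{lemma}\label{walk}
There is a $1$-Lipschitz map $\phi:\bbz\to\bbz^n$ such that, for every $m$, the image of every sufficiently long interval contains a translate of $[m]^n$.
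\end{lemma}

\begin{proof}
We describe a walk by its sequence of unit steps. Let $\gamma_0$ be the empty sequence. Given $\gamma_{m-1}$, let $d_1,\dots,d_l$ be the steps of a closed walk from the origin which visits every point of $[m]^n$, and set
$$\gamma_m=\gamma_{m-1}\,d_1\,\gamma_{m-1}\,d_2\cdots\gamma_{m-1}\,d_l\,\gamma_{m-1}.$$
By induction $\gamma_m$ is closed, and so it visits every point of $[m]^n$. Since $\gamma_m$ begins with $\gamma_{m-1}$, these walks determine an infinite walk $\phi(0),\phi(1),\dots$. For each $m$, this walk consists of copies of $\gamma_m$ separated by single steps. Hence every sufficiently long segment of it contains a whole copy of $\gamma_m$. Finally, put $\phi(-j)=\phi(j)$.
\end{proof}

A \emph{word} is a finite, possibly empty, sequence of letters from $[n]$. To each word $w$ we attach a map $f_w:X\to\bbz^n$ by the recursion
$$f_\emptyset(x)=x,\qquad f_{wt}(x)=\phi\big(f_w(x)_t\big)\quad(t\in[n]).$$
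Thus $f_{wt}$ keeps one coordinate of $f_w$ and folds it along $\phi$. If $v$ extends $w$, then $f_v$ is the composite of $f_w$ with a $1$-Lipschitz map.

We say that $v$ is \emph{left of} $w$ if there is a position at which both words have a letter and these letters differ, and at the first such position $v$ has the smaller letter. We write $v<w$ if $v$ properly extends $w$ or $v$ is left of $w$. This is the Kleene--Brouwer order. It is a linear order with largest element $\emptyset$, and on words of equal length it is the lexicographic order.

A map $f:X\to\bbz^n$ is \emph{bounded on a relation $E$} if $\|f(x)-f(y)\|$ is bounded for $(x,y)\in E$.

\begin{definition}
A set $S\subseteq X$ is \emph{$w$-thin} if the fibers of $f_w|_S$ have bounded cardinality. A relation $E$ on $X$ has \emph{type $w$} if
\begin{enumerate}[label=(\alph*)]
\item $E\subseteq S\times S$ for some $w$-thin set $S$,
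\item $f_v$ is bounded on $E$ for every $v\leq w$.
\end{enumerate}
We let $\mce_n$ be the collection of all finite unions of relations which have a type.
\end{definition}

The bound in (b) is allowed to depend on $v$.

\begin{proposition}\label{structure}
The collection $\mce_n$ is a coarse structure of bounded geometry which contains the metric coarse structure.
\end{proposition}

\begin{proof}
The whole set $X$ is $\emptyset$-thin and every $f_v$ is $1$-Lipschitz, so every metric entourage has type $\emptyset$. Subsets, inverses, and finite unions of relations of type $w$ have type $w$. A relation of type $w$ has finite degree, because $f_w$ is bounded on it, balls in $\bbz^n$ of a given radius have a fixed finite size, and the relation is supported on a $w$-thin set.

It remains to treat composition. Let $E\subseteq S\times S$ have type $v$, with $S$ a $v$-thin set, and let $F$ have type $w$, where $v\leq w$. We claim that $E\circ F$ and $F\circ E$ have type $v$. For $u\leq v$, the map $f_u$ is bounded on both $E$ and $F$, hence on both composites. Both composites lie in $S'\times S'$, where
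$$S'=S\cup F[S]\cup F^{-1}[S].$$
Suppose that $F$ has degree at most $D$, that $f_v$ is bounded by an integer $r$ on $F$, and that the fibers of $f_v|_S$ have at most $k$ elements. A point $x\in S'$ with $f_v(x)=z$ is equal or $F$-related to a point $s\in S$ with $\|f_v(s)-z\|\leq r$. There are at most $(2D+1)k(2r+1)^n$ such points $x$. So $S'$ is $v$-thin, which proves the claim.
\end{proof}

Every entourage is contained in a symmetric one, and every non-empty symmetric entourage $E$ is a union of symmetric relations of finitely many distinct types. Let $w$ be the least of these types. We can then write
\begin{equation}\label{split}
E=E'\cup E'',\qquad E''\subseteq S\times S,
\end{equation}
where $S$ is $w$-thin and $E'$ is a symmetric entourage involving fewer types. Since $w$ is the least type,
\begin{equation}\label{least}
f_u\text{ is bounded on all of }E\text{ for every }u\leq w.
\end{equation}
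Both of our main arguments are inductions on the number of types, based on \eqref{split} and \eqref{least}.

\section{An upper bound for the asymptotic dimension}\label{upper}

The following argument is a form of the saturation used in the union theorem of Bell and Dranishnikov \cite{BD}.

\begin{proposition}\label{dim}
For every symmetric $E\in\mce_n$ there is a coloring of $X$ with $n+1$ colors whose monochromatic $E$-components have bounded cardinality. Consequently $\asdim(X,\mce_n)\leq n$.
\end{proposition}

\begin{proof}
We use induction on the number of types. If there are none, then $E$ is empty and any coloring will do. Otherwise write $E=E'\cup E''$ as in \eqref{split}. By induction there is a coloring $c'$ with $n+1$ colors whose monochromatic $E'$-components have at most $N$ elements. By \eqref{least}, the map $f_w$ is bounded on $E$, say by $r\geq 1$. \Cref{bricks} gives a coloring $c''$ of $\bbz^n$, with the same colors, whose monochromatic $(N+1)r$-components have bounded cardinality. Define
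$$c(x)=\begin{cases}
c''(f_w(x)) & x\in S\\
c'(x) & x\notin S.
\end{cases}$$

Let $K$ be a monochromatic $E$-component of $c$. An edge of $E$ with both ends outside $S$ belongs to $E'$. Hence every $E$-component of $K\setminus S$ has at most $N$ elements. If $K$ misses $S$, we are done.

Suppose that $K$ meets $S$. Any two points of $K\cap S$ are joined by a simple path in $K$, and consecutive visits of this path to $S$ are at most $N+1$ steps apart. Their images under $f_w$ are therefore at distance at most $(N+1)r$. It follows that $f_w(K\cap S)$ lies in a single monochromatic $(N+1)r$-component of $c''$. Since $S$ is $w$-thin, $|K\cap S|\leq N'$ for a constant $N'$ independent of $K$. If $E$ has degree at most $D$, then $K\setminus S$ has at most $DN'$ components, and so $|K|\leq N'+DN'N$.

The monochromatic components of each color form a uniformly bounded $E$-disjoint family, which gives the last assertion.
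\end{proof}

\section{Finding grids in connected sets}\label{grids}

The next lemma is the heart of the construction. It says that no entourage has large connected sets which stay one-dimensional with respect to all other entourages.

\begin{lemma}\label{folding}
Let $E\in\mce_n$ be symmetric, and let $\mcp$ be a collection of finite $E$-connected sets of unbounded cardinality. There are sets $P_m\in\mcp$ and injections $s_m:[m]^n\to P_m$, for $m\geq1$, such that
$$L=\big\{(s_m(a),s_m(b)):\ m\geq 1,\ a,b\in[m]^n,\ \|a-b\|\leq 1\big\}$$
belongs to $\mce_n$.
\end{lemma}

\begin{proof}
We use induction on the number of types in $E$. The hypothesis forces $E\neq\emptyset$, so we may write $E=E'\cup E''$ as in \eqref{split}. Call a word $u$ \emph{wide} if
$$\sup_{P\in\mcp}\diam f_u(P)=\infty.$$
If $u$ is not wide, then no extension of $u$ is wide.

Suppose first that $w$ is not wide. Since $S$ is $w$-thin, there is $N\geq 1$ with $|P\cap S|\leq N$ for all $P\in\mcp$. If $E$ has degree at most $D$, then $P\setminus S$ has at most $DN$ components with respect to $E$, and each of them is $E'$-connected. As $P$ ranges over $\mcp$, these components have unbounded cardinality. The induction hypothesis applied to them and to $E'$ gives the result.

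From now on suppose that $w$ is wide. We will construct a relation $L$ which has a single type. We first establish the following.

\smallskip
\noindent\textbf{Claim.} \emph{Let $u\leq w$ be wide. Then $ut$ is wide for some letter $t$. For every such $t$ there is an integer $r\geq 1$ with the following property: there are arbitrarily large cubes $C$ such that, for some $P\in\mcp$, each point of $C$ is within distance $r$ of $f_{ut}(P)$.}
\smallskip

For a letter $t$, let $T_t(P)=\{f_u(x)_t:x\in P\}\subseteq\bbz$. By \eqref{least}, $f_u$ is bounded on $E$ by some integer $r\geq 1$. Since $P$ is $E$-connected, every integer between $\min T_t(P)$ and $\max T_t(P)$ is within $r$ of $T_t(P)$. If the diameters of the sets $T_t(P)$ are unbounded, then \Cref{walk} and the Lipschitz property of $\phi$ give the required cubes, and in particular $ut$ is wide. If these diameters are bounded, then $ut$ is not wide. They are unbounded for at least one $t$ because $u$ is wide. This proves the claim.

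By the claim, there are wide words of length $|w|+1$, including an extension of $w$. Let $v=ut$ be the least wide word of this length. Then $u$ is wide, and $u$ is either equal to $w$ or left of $w$. In particular, the claim applies to $u$ and $t$.

We show that no word $v'$ left of $v$ is wide. If $|v'|\geq|v|$, then the initial segment of $v'$ of length $|v|$ is left of $v$. It is not wide, by the choice of $v$, and hence neither is $v'$. If $|v'|<|v|$, then $v'$ is left of $u$, so $v'$ and all of its extensions are less than $w$. Were $v'$ wide, repeated use of the claim would extend it to a wide word of length $|v|$ left of $v$. This again contradicts the choice of $v$.

Let $r$ be the constant given by the claim for $v=ut$. We choose $z^m\in\bbz^n$ and $P_m\in\mcp$, successively for $m=1,2,\dots$, so that the sets
$$G_m=\{z^m+3ra:a\in[m]^n\}$$
satisfy the following conditions:
\begin{enumerate}
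\item each point of $G_m$ is within distance $r$ of $f_v(P_m)$,
\item $G_m$ is at distance at least $3r$ from $G_1\cup\dots\cup G_{m-1}$.
\end{enumerate}
This is possible because a sufficiently large cube contains a translate of $3r[m]^n$ at distance at least $3r$ from any given finite set. For $a\in[m]^n$, pick $s_m(a)\in P_m$ with
$$\|f_v(s_m(a))-(z^m+3ra)\|\leq r.$$
The points $z^m+3ra$ are pairwise at distance at least $3r$, so the map $(m,a)\mapsto f_v(s_m(a))$ is injective. Hence each $s_m$ is injective, and the set $\bigcup_m s_m([m]^n)$ is $v$-thin.

It remains to check that $f_{v'}$ is bounded on $L$ for every $v'\leq v$. The map $f_v$ is bounded by $5r$ on $L$, and therefore so is $f_{v'}$ whenever $v'$ extends $v$. If $v'$ is left of $v$, then $v'$ is not wide. Since $L\subseteq\bigcup_mP_m\times P_m$, the map $f_{v'}$ is bounded on $L$ in this case too. Thus $L$ has type $v$.
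\end{proof}

\section{Finite asymptotic dimension does not imply finite decomposition complexity}\label{failure}

We now identify a property of families which the challenger is able to preserve.

\begin{definition}
A family $\mcy$ of subsets of $X$ is \emph{long} if there is a symmetric $E\in\mce_n$ such that the members of $\mcy$ contain finite $E$-connected sets of unbounded cardinality.
\end{definition}

The family $\{X\}$ is long, since $\mce_n$ contains the metric entourages. By bounded geometry, a long family is not uniformly bounded.

\begin{proposition}\label{persist}
If $\mcy$ is long, then there is $L\in\mce_n$ such that every family over which $\mcy$ has an $(L,n)$-decomposition is long.
\end{proposition}

\begin{proof}
Let $E$ witness that $\mcy$ is long. Apply \Cref{folding} to the collection of finite $E$-connected subsets of members of $\mcy$. We obtain a symmetric entourage $L$ and injections $s_m:[m]^n\to Y_m$ with $Y_m\in\mcy$.

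Suppose that $\mcy$ has an $(L,n)$-decomposition over $\mcz$. Then $Y_m$ is covered by $L$-disjoint families $\mcv_1,\dots,\mcv_n\subseteq\mcz$. Color each $a\in[m]^n$ by an index $j$ such that $s_m(a)$ lies in a member of $\mcv_j$. By \Cref{hex} there is a monochromatic $1$-component $H$ with at least $m$ elements, say of color $j$. The set $s_m(H)$ is $L$-connected and is covered by the $L$-disjoint family $\mcv_j$, so it lies in a single member of $\mcv_j$. It has at least $m$ elements. As $m$ is arbitrary, $\mcz$ is long.
\end{proof}

The main theorem follows quickly.

\begin{recallthm}
For every $n\geq 2$ there is a coarse structure $\mce_n$ of bounded geometry on $\bbz^n$, containing the metric coarse structure, such that
\begin{enumerate}
\item $\asdim(\bbz^n,\mce_n)=n$,
\item every subspace of $(\bbz^n,\mce_n)$ has asymptotic dimension $0$ or $n$,
\item the defender cannot win the decomposition game on $(\bbz^n,\mce_n)$ with $n$ families in each round.
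\end{enumerate}
In particular, $(\bbz^n,\mce_n)$ has weak FDC but does not have FDC.
\end{recallthm}

\begin{proof}
By \Cref{structure}, $\mce_n$ is a coarse structure of bounded geometry containing the metric one. Let $Y\subseteq X$ be non-empty. If $\{Y\}$ is not long, then for each symmetric entourage $E$ the $E$-components of $Y$ have bounded cardinality, so $\asdim Y=0$. If $\{Y\}$ is long, let $L$ be given by \Cref{persist}. Then $Y$ cannot be covered by $n$ uniformly bounded $L$-disjoint families, so $\asdim Y\geq n$. Together with \Cref{dim}, this proves (2) and, taking $Y=X$, also (1).

For (3), the starting family $\{X\}$ is long. In each round, the challenger names the entourage which \Cref{persist} provides for the current family. Whatever the defender does, the next family is long, and so it is never uniformly bounded.

By (1) the space has weak FDC. A decomposition with two families is also one with $n$ families, some of them empty, so by (3) it does not have FDC.
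\end{proof}

Recall that a map $g=(g_1,\dots,g_l)$ from $X$ to a product of coarse spaces is a \emph{coarse embedding} if a relation $E$ on $X$ is an entourage exactly when each $(g_j\times g_j)(E)$ is an entourage.

\begin{recallcor}
The space $(\bbz^n,\mce_n)$ does not embed coarsely into any finite product of coarse spaces of asymptotic dimension less than $n$.
\end{recallcor}

\begin{proof}
Suppose that $g:X\to Y_1\times\dots\times Y_l$ is a coarse embedding with $\asdim Y_j<n$ for all $j$. When the challenger names $E_j$ in round $j\leq l$, the defender covers $Y_j$ by $n$ uniformly bounded $(g_j\times g_j)(E_j)$-disjoint families, and intersects their preimages under $g_j$ with each current piece. This is an $(E_j,n)$-decomposition. After round $l$ the images of the pieces under every $g_j$ are uniformly bounded, so the pieces are uniformly bounded. This contradicts part (3) of \Cref{mainthm}.
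\end{proof}

\begin{remark}
In \Cref{dim}, the cover associated with $E$ is bounded by a power of $E$. Hence every coarse structure generated by the metric entourages and countably many further members of $\mce_n$ has asymptotic dimension at most $n$. Such a structure is metrizable, so it has FDC. Thus FDC is not preserved by directed unions of coarse structures on a fixed set, even when their asymptotic dimensions are bounded.
\end{remark}

The challenger's entourage in \Cref{persist} is made to fit the pieces which the defender has produced, and this requires uncountably many generators. The argument therefore says nothing about the original question.

\begin{question}[{\cite[Question 2.2.6]{GTY2}}]
Does every metric space with weak FDC have FDC?
\end{question}

\section{Metric spaces of transfinite asymptotic dimension $\omega$}\label{metric}

In this section $X$ is an arbitrary metric space. A family is \emph{$R$-disjoint} if points in distinct members are at distance greater than $R$, and $N_R(A)$ is the set of points at distance at most $R$ from some point of $A$.

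Unwinding Radul's definition \cite{Radul}, the condition $\trasdim X\leq\omega$ means the following. For every $R$ there is $m$ such that, for every $T$, the space $X$ is covered by one uniformly bounded $R$-disjoint family together with $m$ uniformly bounded $T$-disjoint families. The first family is allowed to depend on $T$, and our task is to remove this dependence.

We use the theorem of Guentner, Tessera, and Yu in its form for families \cite[Theorem 4.1]{GTY2}, \cite[Section 2]{NR}. It states that a family $\mcy$ of metric spaces has FDC if there is $k$ such that, for every $T$, the family $\mcy$ has a $(T,k)$-decomposition over a uniformly bounded family.

We first make the covers for different values of $T$ nested.

\begin{lemma}\label{nested}
Suppose that $\trasdim X\leq\omega$, and let $R>0$. There are an integer $m$, sets $\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq X$, and numbers $0=B_0\leq B_1\leq\cdots$ such that for every $i\geq1$,
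\begin{enumerate}
\item the $R$-components of $U_i$ have diameter at most $B_i$,
\item $N_{B_{i-1}+R}(X\setminus U_i)$ is covered by $m$ uniformly bounded $i$-disjoint families.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the integer associated with $R$. Given $U_{i-1}$ and $B_{i-1}$, put $b=B_{i-1}+R$ and apply the hypothesis with $T=4b+i$. We obtain a partition $X=U\sqcup W$ and a number $B_i\geq B_{i-1}$ such that the $R$-components of $U$ have diameter at most $B_i$, and $W$ is covered by $m$ uniformly bounded $T$-disjoint families. Set
$$U_i=U_{i-1}\cup\big(X\setminus N_b(W)\big).$$

Let $C$ be an $R$-component of $U_i$. If $C\subseteq U_{i-1}$, then $\diam C\leq B_{i-1}$. Otherwise, every $R$-component of $U_{i-1}$ contained in $C$ comes within distance $R$ of a point $y\notin N_b(W)$. It then lies within distance $b$ of $y$, and so it misses $W$. Hence $C\subseteq U$, and $\diam C\leq B_i$. This proves (1).

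For (2), note that $N_b(X\setminus U_i)\subseteq N_{2b}(W)$. The $2b$-neighborhoods of the members of a $T$-disjoint family form an $i$-disjoint family.
\end{proof}

We now discard the components which lie too close to the edge of the next set, and use the nesting of those that remain to define a decomposition with two families. This device is familiar from Borel combinatorics, where such nested systems are called toasts; compare \cite{CJMST}.

\begin{recallthm}
Every metric space $X$ with $\trasdim X\leq\omega$ has FDC.
\end{recallthm}

\begin{proof}
Let $R$ be the challenger's first move, and let $m$, $U_i$, and $B_i$ be given by \Cref{nested}. A \emph{cell of level $i\geq 1$} is a pair $(i,C)$, where $C$ is an $R$-component of $U_i$ with $N_R(C)\subseteq U_{i+1}$. We also regard $(\infty,X)$ as a cell, of level $\infty$. The set $N_R(C)$ is $R$-connected. Hence, if $(i,C)$ and $(i',C')$ are distinct cells with $i\leq i'$, then
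\begin{equation}\label{toast}
N_R(C)\cap C'\neq\emptyset\quad\Longrightarrow\quad i<i'\ \text{ and }\ N_R(C)\subseteq C'.
\end{equation}

The \emph{parent} of a cell $(i,C)$ of finite level is the cell $(i',C')$ with $C\subseteq C'$ and with the least possible level $i'>i$. Join each such cell to its parent. The resulting graph has no cycle, since a cell of least level on a cycle would have two parents. We may therefore color the cells with two colors so that each cell differs in color from its parent.

For $x\in X$, let $v(x)$ be the cell of least level which contains $x$. For a cell $v$, put $X_v=\{x:v(x)=v\}$. These sets partition $X$. Suppose that $d(x,y)\leq R$ and $v(x)\neq v(y)$, and that the level of $v(x)=(i,C)$ is at most that of $v(y)$. By \eqref{toast}, the cell $v(y)$ has level greater than $i$ and contains $C$. Again by \eqref{toast}, the parent of $v(x)$ contains $y$. So $v(y)$ is the parent of $v(x)$, and the two cells have different colors. The sets $X_v$ of each color thus form an $R$-disjoint family, and the defender replies with this decomposition.

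Fix $i\geq1$. If $v$ has level at most $i$, then $\diam X_v\leq B_i$. If $v$ has level greater than $i$, then a point $x\in X_v$ lies in no cell of level $i$. Either $x\notin U_i$, or the $R$-component of $x$ in $U_i$ comes within distance $R$ of $X\setminus U_{i+1}$. Therefore
$$X_v\subseteq (X\setminus U_i)\cup N_{B_i+R}(X\setminus U_{i+1}).$$
By \Cref{nested}, the right-hand side, which does not depend on $v$, is covered by $2m$ uniformly bounded $i$-disjoint families.

Hence for every $i$ the family $\{X_v\}$ has an $(i,2m)$-decomposition over a uniformly bounded family. It therefore has FDC, and the defender goes on to win.
\end{proof}

\end{document}
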